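\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\newcommand{\GW}{\tilde{\Omega}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{On the Disc Counts Near Singular Fibres of Elliptic K3 Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
We give a simpler proof of Y.-S. Lin's theorem on the open Gromov-Witten invariants of elliptic K3 surfaces with fibres of type $I_n$, $II$, $III$ and $IV$. The local invariants are found by moving the Lagrangian fibre, without meeting a wall, until the given class has arbitrarily small area. This treats the types $II$, $III$, $IV$ together, and needs no scattering diagram or wall-crossing identity. We also prove the deformation invariance and deduce the tropical correspondence.

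\section{Introduction}

HyperK\"ahler rotation turns an elliptic K3 surface into a special Lagrangian torus fibration. In the picture of Strominger-Yau-Zaslow \cite{SYZ} and Kontsevich-Soibelman \cite{KS}, holomorphic discs with boundary on the fibres are governed by piecewise straight trees in the base. Lin \cite{L1,L2} defined invariants $\GW(\gamma;u)$ counting discs of class $\gamma$ on the fibre $L_u$, for $u$ outside a wall $W'_\gamma$. He proved that they are weighted counts of such trees when all singular fibres are nodal. Any other singular fibre raises the following question.

\begin{question}
Which classes can start at the singular fibre, and with what invariants?
\end{question}

The answer for four of Kodaira's types is given in \cite{L3}. We collect the main results of that paper in one statement. The notation is recalled in Sections 2 and 3.

\begin{thm}\label{main}
Let $\pi:X\to B$ be an elliptic K3 surface.
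\begin{enumerate}
\item Let $X_t$ be a family of elliptic K3 surfaces with $X_0=X$, and let $u\notin W'_\gamma$. For all $(t,u')$ near $(0,u)$, the point $u'$ is off the wall of $\gamma$ in $X_t$ and $\GW_t(\gamma;u')=\GW(\gamma;u)$.

\item Let the fibre over $p$ have type $I_n$, $II$, $III$ or $IV$. There are a neighborhood $U$ of $p$, a number $\hbar>0$ and a monodromy invariant set of classes $R_p$ such that, for $u\in U\setminus\{p\}$ and $0<|Z_\gamma(u)|<\hbar$,
\begin{equation}\label{formula}
\GW(\gamma;u)=\begin{cases}(-1)^{d-1}/d^2,&\gamma=d\delta,\ \delta\in R_p,\ d\geq1,\\ 0,&\text{otherwise.}\end{cases}
\end{equation}
For $I_n$, the set $R_p$ consists of the $n$ Lefschetz thimbles and their negatives. For $II$, $III$, $IV$, put $m=1,2,3$ respectively. Then $H_2(\pi^{-1}U,L_u)$ has a basis $a_1,\dots,a_m,b$, with all $\partial a_i$ equal and $\langle a_i,b\rangle=\pm1$, in which $R_p$ consists of
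\begin{equation}\label{roots}
\pm a_i,\qquad \pm\Big(b+\sum_{i\in I}a_i\Big)\quad(I\subseteq\{1,\dots,m\}),
\end{equation}
together with $\pm(2b+a_1+a_2+a_3)$ when $m=3$.

\item Suppose that all singular fibres have these types and that $u\notin W'_\gamma$. Then $\GW(\gamma;u)=\GW^{trop}(\gamma;u)$.
\end{enumerate}
\end{thm}

Part (1) is Theorem 4.3 of \cite{L3}, part (2) comprises Theorems 4.4, 4.11, 4.12 and 4.14, and part (3) is Theorem 4.9. As in that paper, tropical discs are taken at a generic phase.

The substance is in part (2). For $II$, $III$ and $IV$, the proof in \cite{L3} invokes the correspondence theorem for nodal fibres, shows that the tropical count is independent of the deformation, and computes a separate scattering diagram for each type. The later work of Cheung-Lin \cite{CL} takes these invariants from \cite{L3}.

We need none of those three steps. We split the fibre into $I_m+I_1$. The base then contains an annulus without walls, in which every class can be continued until its area is arbitrarily small. But a disc of very small area lies near one of the two singular fibres. So only multiples of thimbles contribute, and $R_p$ is read off from the Picard-Lefschetz formula.

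This idea comes from physics. Ferrari-Bilal \cite{FB} excluded BPS states in Seiberg-Witten theory on the ground that they would become massless at a smooth point. They treated massive theories and their superconformal points in \cite{BF}; see also \cite{SV} for spectra near such points. Their method uses explicit periods and the shape of the curve of marginal stability. Our contribution is Lemma \ref{key}, which replaces that information by a vector field and the open mapping theorem, and so applies to an arbitrary germ. Our proof of (1) rests on the same homotopy principle as Lin's, but uses one path in place of a limit of paths. The proof of (3) is omitted in \cite{L3}. We include it for completeness, following the attractor flow induction of \cite{L1,L2}.

Section 2 lists the facts that we use about periods and Floer theory. Section 3 defines the tropical count. Section 4 proves Theorem \ref{main}.

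\section{Open Gromov-Witten Invariants of Elliptic K3 Surfaces}

\subsection{HyperK\"ahler Rotation and Periods}

Let $\Omega$ be the holomorphic $2$-form, $\Delta\subset B$ the set of singular values, and $B_0=B\setminus\Delta$. For $\gamma\in H_2(X,L_u)$ put $Z_\gamma(u)=\int_\gamma\Omega$. We call its modulus the \emph{area} of $\gamma$ and its argument the \emph{phase}. Let $X_\vartheta$ be the hyperK\"ahler rotation with K\"ahler form $\re(e^{-i\vartheta}\Omega)$.\footnote{This angle differs by $\pi/2$ from the one in \cite{L3}.} A \emph{disc} means a nonconstant stable holomorphic disc in some $X_\vartheta$ with boundary on a smooth fibre. Its class has phase $\vartheta$.

Write $\langle\alpha,\beta\rangle$ for the intersection number of $\partial\alpha$ and $\partial\beta$. The derivatives $Z'_\gamma$ in a local coordinate are the periods of a holomorphic $1$-form on the fibre, so
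\begin{equation}\label{kappa}
\im(\overline{Z'_\alpha}Z'_\beta)=\kappa\langle\alpha,\beta\rangle,\qquad\kappa>0 .
\end{equation}
The functions $\im(e^{-i\vartheta}Z_\beta)$ define an affine structure on $B_0$. If $\partial\gamma\ne0$, the locus $l_\gamma$ where $\gamma$ has phase $\vartheta$ is an affine line.

Let $U$ be a small round neighborhood of $p\in\Delta$. The manifold $X_U=\pi^{-1}U$ retracts onto the singular fibre. The elements of $\Gamma_p=H_2(X_U,L_u)\subset H_2(X,L_u)$ are the \emph{local classes}. The kernel of $\partial$ on $\Gamma_p$ is spanned by components of the singular fibre, on which $\Omega$ vanishes. So $Z|_{\Gamma_p}$ factors through $\partial$. We use Kodaira's description of the singular fibres, for which see \cite{BPV}.

For type $I_n$, the thimbles $\delta_1,\dots,\delta_n$, oriented to have the same boundary, are a basis of $\Gamma_p$. The function $w=Z_{\delta_1}$ is a coordinate centred at $p$, and every class $\beta$ satisfies
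\begin{equation}\label{log}
Z_\beta=\langle\delta_1,\beta\rangle\frac{n}{2\pi i}\,w\log w+h_\beta(w),\qquad h_\beta\text{ holomorphic}.
\end{equation}

For types $II$, $III$, $IV$, the fibre is simply connected and has $m$ components. In particular $\partial:\Gamma_p\to H_1(L_u)$ is onto. In a coordinate $s$ centred at $p$ there is a Weierstrass equation
\begin{equation}\label{W}
y^2=x^3+f(s)x+g(s),
\end{equation}
where $(f,g)$ vanish to orders $(\geq1,1)$, $(1,\geq2)$, $(\geq2,2)$ respectively. Put $\mu=(m+1)/12$. After rescaling $x$ by $s^{2\mu}$ and $y$ by $s^{3\mu}$, the curve has a smooth limit as $s\to0$. Hence, for $\gamma\in\Gamma_p$,
\begin{equation}\label{cone}
Z'_\gamma=s^{-\mu}(\varpi_\gamma+o(1)),\qquad Z_\gamma=\frac{s^{1-\mu}}{1-\mu}(\varpi_\gamma+o(1)),
\end{equation}
where $\varpi$ embeds $H_1(L_u)$ as a lattice in $\mathbb C$ and the errors are linear in $\partial\gamma$. The monodromy rotates this lattice by $\pm2\pi\mu$, so its trace is $2-m$. There is no constant of integration in (\ref{cone}), since it would be a monodromy invariant functional on $H_1(L_u)$.

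For all four types, and $U$ small, we conclude:
\begin{itemize}
\item[$(*)$] Over $U\setminus\{p\}$, a local class has zero area exactly when it has zero boundary, and two local classes of the same phase have zero pairing.
\end{itemize}

\subsection{Floer Theory and the Invariants}

The wall $W'_\gamma$ is the set of $u$ at which $\gamma=\alpha+\beta$, where $\langle\alpha,\beta\rangle\neq0$ and $\alpha,\beta$ are classes of discs on $L_u$ in the same $X_\vartheta$. Define derivations by $e_\beta(z^\alpha)=\langle\alpha,\beta\rangle z^{\alpha+\beta}$, so that
\[
[e_\alpha,e_\beta]=\langle\beta,\alpha\rangle e_{\alpha+\beta}.
\]
We record the whole class in $z^\beta$, rather than only its area and boundary, in order to distinguish the thimbles of an $I_n$ fibre.

Fix $\lambda>0$ and discard terms of area greater than $\lambda$. Fukaya's trick identifies nearby pairs (surface, fibre) with a fixed pair $(X,L_u)$. A small motion of the surface, the fibre or the phase thus becomes a motion of a tame complex structure. Call such a structure \emph{free} if it has no disc of area at most $\lambda$ on $L_u$. We use the following foundations, on which \cite{L3} also rests.

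\begin{itemize}
\item[(F1)] \cite{F} A path $\phi$ of tame structures with free endpoints determines an automorphism $F_\phi$. It is built class by class from the moduli spaces of discs, and the taming form enters only through the area bound. It is multiplicative under concatenation and invariant under homotopies with free endpoints.

\item[(F2)] \cite[Section 6]{L2} Fix $\vartheta$. The fibres bounding discs of area at most $\lambda$ lie over a locally finite union of lines $l_\beta$. For a short generic path $\phi$ in $B_0$, the automorphism $F_\phi$ is the ordered product, over the crossing points $v$, of
\[
\exp\Big(\sum_\beta\pm\GW(\beta;v)e_\beta\Big).
\]
Here $\beta$ runs over classes of discs on $L_v$, and the sign is the sign of the crossing of $l_\beta$. If $\gamma$ has phase $\vartheta$ at $u\notin W'_\gamma$, then $\GW(\gamma;u)$ is the coefficient of $e_\gamma$ in $\log F_\phi$, for $\phi$ sufficiently close to $u$ and crossing $l_\gamma$ once positively. It does not depend on the Ricci-flat metric.
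\end{itemize}

The definition in (F2) presupposes that the discs involved have $\partial\beta\neq0$, so that $l_\beta$ is a line. We understand this whenever we write $\GW$. It is automatic unless $\vartheta$ is one of the countably many phases of classes in $H_2(X)$.

\subsection{Nodal Fibres and Discs of Small Area}

The only computed invariant that we need is that of a node.
\begin{itemize}
\item[(F3)] \cite[Theorem 4.44]{L1} Suppose $X$ has $24$ nodal fibres, and let $\delta$ be the thimble at $p\in\Delta$. For each $d\ge1$ we have $\GW(\pm d\delta;u)=(-1)^{d-1}/d^2$ when $u$ is close enough to $p$.
\end{itemize}

\begin{lem}\label{small}
Given disjoint round neighborhoods $U_p$ of the points $p\in\Delta$, there is $\hbar>0$ such that every disc of area less than $\hbar$ lies in some $X_{U_p}$. One $\hbar$ serves for a compact family of fibrations whose singular values stay inside the $U_p$.
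\end{lem}
\begin{proof}
Choose $U'_p\Subset U_p$ containing the singular values. The fibres outside the $U_p'$ form a compact family of Lagrangians, so the areas of their discs are bounded below by Gromov compactness. A disc with boundary over $U_p'$ which leaves $X_{U_p}$ passes over $\partial U_p$, at a definite distance from its boundary. The monotonicity inequality bounds its area below.
\end{proof}

By $(*)$, a class of area less than $\hbar$ therefore has no wall near $p$, and its invariant vanishes unless it is local.

\section{Tropical Discs on Elliptic K3 Surfaces}

Assume in this section that all singular fibres have type $I_n$, $II$, $III$ or $IV$. By (\ref{log}) and (\ref{cone}), each $Z_\gamma(u)$ has a limit as $u$ tends to a point of $\Delta$ with bounded winding. There are countably many such limits, and they include the periods of $H_2(X)$. A phase $\vartheta$ is \emph{generic} if it is not the argument of a nonzero limit.

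Fix such a phase. A \emph{ray} of class $\gamma$ is a nonconstant path in $B_0$ along which $Z_\gamma=re^{i\vartheta}$ with $r>0$ increasing. By (\ref{kappa}), its velocity in affine coordinates is a positive multiple of $\langle\gamma,\cdot\rangle$.

\begin{definition}
A tropical disc of class $\gamma$ ending at $u$ is a finite rooted tree whose edges are rays directed towards the root, such that:
\begin{enumerate}
\item the root has one edge, which arrives at $u$ with class $\gamma$;
\item each leaf edge starts at some $p\in\Delta$ with a class $d\delta$, where $\delta\in R_p$ and $d\geq1$;
\item at each inner vertex the incoming classes $\beta_1,\dots,\beta_k$ do not all have parallel boundaries, and the outgoing class is their sum.
\end{enumerate}
The count $\GW^{trop}(\gamma;u)$ is the sum over these trees $T$ of
\[
\frac1{|\mathrm{Aut}\,T|}\prod_{\text{inner vertices}}N(\beta_1,\dots,\beta_k)\prod_{\text{leaves}}\frac{(-1)^{d-1}}{d^2}.
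\]
\end{definition}

Here $N(\beta_1,\dots,\beta_k)$ is the number $N^{trop}$ of \cite{GPS}. It counts rational trivalent tropical curves in $\mathbb R^2$ with one outgoing end and $k$ incoming ends, the latter on fixed generic lines with weighted directions $\partial\beta_i$. Each curve is weighted by the product of its vertex multiplicities. Thus $N(\alpha,\beta)=|\langle\alpha,\beta\rangle|$. In \cite{L2,L3} these plane curves appear as the contracted subtrees of admissible discs. We have summed over them at each vertex, with symmetry factors normalized as in \cite{GPS}.

The following algebraic result is used only for part (3).

\begin{thm}[{\cite[Theorems 1.4 and 2.8]{GPS}}]\label{vertex}
Let incoming and outgoing half-lines at a point of the plane carry the automorphisms $\exp(c^-_\beta e_\beta)$ and $\exp(c^+_\beta e_\beta)$, in the directions $\partial\beta$. Assume that the classes have positive areas, with finitely many below any bound. If the path-ordered product around the point is the identity, then
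\[
c^+_\gamma=c^-_\gamma+\sum_{k\geq2}\frac1{k!}\sum_{\beta_1+\dots+\beta_k=\gamma}N(\beta_1,\dots,\beta_k)\prod_ic^-_{\beta_i}.
\]
\end{thm}

\section{Local Models and the Correspondence}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Let $\vartheta$ be the phase of $\gamma$ at $u$, and take $\lambda$ slightly larger than its area. Let $S$ be the finite set of classes of discs on $L_u$ in $X_\vartheta$ of area at most $\lambda$. By Gromov compactness, all nearby complex structures have such discs only in classes from $S$. In particular, being off the wall is an open condition.

If $\alpha,\beta\in S$ have nonzero pairing, the boundaries of the two discs meet, and together they form a stable disc of class $\alpha+\beta$. So the $e_\beta$ with $\beta\in S$ span a nilpotent Lie algebra $\mathfrak g$, modulo terms of area greater than $\lambda$. The hypothesis $u\notin W'_\gamma$ says exactly that $e_\gamma$ does not occur in $[\mathfrak g,\mathfrak g]$. Therefore
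\[
\chi(F)=\text{the coefficient of $e_\gamma$ in }\log F
\]
is a homomorphism on $\exp\mathfrak g$.

Fix a short path $\phi$ near $u$, with free endpoints, crossing $l_\gamma$ once positively. Take $(t,u')$ near $(0,u)$, and regard $\phi$ as a path for $X_t$ at the phase which $\gamma$ has at $u'$. The endpoints stay free, so $F_\phi$ is unchanged by (F1). Homotope $\phi$ to the concatenation of a very short crossing of the new line $l_\gamma$ near $u'$ and two generic paths missing that line. By (F2), $\chi$ takes the value $\GW_t(\gamma;u')$ on the crossing and vanishes on the other two pieces. Hence $\GW_t(\gamma;u')=\chi(F_\phi)$, which is independent of $(t,u')$.
\end{proof}

The next reduction uses the Tate-Shafarevich family, in the form given in \cite{V}.

\begin{lem}
It suffices to prove Theorem \ref{main}(2) when $\pi$ has a section.
\end{lem}
\begin{proof}
The fibre class is primitive in an even unimodular lattice, so some $\sigma\in H_2(X)$ has degree $1$ over $B$ and $\sigma^2=-2$. Choose a $2$-form $\nu$ on $B$, supported away from $\Delta$, with $\int_B\nu=-\int_\sigma\Omega$. The closed forms $\Omega_t=\Omega+t\pi^*\nu$ satisfy
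\[
\Omega_t^2=0,\qquad\Omega_t\wedge\bar\Omega_t=\Omega\wedge\bar\Omega,\qquad\Omega_t\wedge\pi^*ds=0.
\]
They therefore define K3 surfaces $X_t$ on which $\pi$ is holomorphic. On $X_1$ the class $\sigma$ has type $(1,1)$, so it is effective by Riemann-Roch, and one of its components is a section. Near the singular fibres $\Omega_t=\Omega$. By $(*)$ and Lemma \ref{small}, classes of small area meet no wall for $0\le t\le1$. Their invariants are constant by part (1).
\end{proof}

We may thus take (\ref{W}) to be a global equation, with $\deg f\leq8$ and $\deg g\leq12$. A one-parameter perturbation of it is a family of surfaces with rational double points. After a finite base change, such a family has a simultaneous minimal resolution \cite{Br}. This is a family of elliptic K3 surfaces $X_t$ with $X_0=X$.

\subsection{Fibres of Type $I_n$}\label{In}

Let $\gamma=\sum d_i\delta_i$ have $0<|Z_\gamma(u)|<\hbar$, so that $d=\sum d_i\neq0$. A small generic perturbation of $(f,g)$ gives a surface $X_t$ with $24$ nodal fibres and, by part (1), the same invariant at $u$. The thimbles $\delta_i$ now belong to distinct points $q_i\in U$. All local pairings vanish, so there is still no wall below area $\hbar$.

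In the coordinate $w=Z_{\delta_1}$ we have $Z_{\delta_i}=w-w(q_i)$. Hence
\[
Z_\gamma=d\,(w-w(q)),\qquad\text{where}\quad w(q)=\frac1d\sum d_i\,w(q_i),
\]
and $q$ is close to $p$ for small $t$. Perturb $u$ so that the phase of $\gamma$ is not that of a class in $H_2(X_t)$. Then move $u$ straight towards $q$ in the coordinate $w$. The invariant stays constant while the area decreases to zero. By Lemma \ref{small} applied to $X_t$, the invariant vanishes unless $q=q_i$ and $\gamma=d\delta_i$ for some $i$. In that case (F3) gives (\ref{formula}). \qed

\subsection{Fibres of Type $II$, $III$ and $IV$}

\begin{lem}
There is a family $X_t$ in which, for small $t\neq0$, the fibre over $p$ splits into a fibre of type $I_m$ over a point $p_0$ and a fibre of type $I_1$ over a point $p_1$.
\end{lem}
\begin{proof}
Let $f_j,g_j$ be the Taylor coefficients at $s=0$. Put $c=0$ for $m=1,2$, and $c=\sqrt{g_2}$ for $m=3$. Consider
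\[
y^2=x^3+\epsilon^2x^2+(f+2\epsilon cs)x+g .
\]
For small $\epsilon\neq0$ the cubic over $s=0$ is nodal. The discriminant there has leading term
\[
-4\epsilon^6g_1s,\qquad\epsilon^4(f_1^2-4\epsilon^2g_2)s^2,\qquad(4\epsilon^3c^3+O(\epsilon^5))s^3
\]
in the three cases, so the fibre has type $I_m$. For $\epsilon=0$ the discriminant vanishes to order $m+1$. This leaves exactly one further zero nearby, and it is simple.
\end{proof}

The group $H_2(X_U)$ has rank $m$, so in $X_t$ it is spanned over $\mathbb Q$ by the components of the $I_m$ fibre. Thus in $X_t$, too, $Z|_{\Gamma_p}$ factors through $\partial$. It defines a real linear map $Z:H_1(L_s;\mathbb R)\to\mathbb C$. Since $Z'$ is a real linear isomorphism, there are unique single-valued smooth functions $\xi,\eta$ on $U\setminus\{p_0,p_1\}$ with
\[
Z=\xi Z'+\eta\overline{Z'} .
\]
By (\ref{kappa}),
\begin{equation}\label{K}
\im(\overline{Z_\alpha}Z_\beta)=K\langle\alpha,\beta\rangle,\qquad K=(|\xi|^2-|\eta|^2)\kappa .
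\end{equation}

Fix $u\neq p$ close to $p$, and put $D=\{|s|\leq|u|\}$. Let $G$ be the set of local classes with $0<|Z_\gamma(u)|<\hbar/2$ in $X$. Choose $t\neq0$ so small that $p_0,p_1$ lie inside $D$ and the following hold in $X_t$.
\begin{enumerate}
\item[(i)] $\GW_t(\gamma;u)=\GW(\gamma;u)$ for all $\gamma\in G$.
\item[(ii)] Every continuation of a class of $G$ along $\partial D$ has area less than $\hbar$.
\item[(iii)] On $\partial D$ we have $K>0$, and the vector field $\dot s=\xi$ points strictly outwards.
\end{enumerate}
For (i), apply part (1) to the finitely many classes of $G$ which are represented by discs in $X$. The others are not represented for small $t$, by Gromov compactness. Conditions (ii) and (iii) are open, as $G$ has finitely many boundary classes and the monodromy on $H_1$ has finite order. They hold at $t=0$ by (\ref{cone}), which gives $\xi=s/(1-\mu)+o(s)$ and $\eta=o(s)$.

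We now work in $X_t$, on the set
\[
P=\{s\in D\setminus\{p_0,p_1\}:K(s)>0\}.
\]

\begin{lem}\label{key}
\begin{enumerate}
\item[(a)] $K$ tends to zero at $p_0$ and $p_1$. Each $p_j$ is the endpoint of an arc in $P$, and has arbitrarily small neighborhoods meeting $P$ in a connected set.
\item[(b)] $P$ deformation retracts onto $\partial D$, and the areas of local classes do not decrease during the retraction.
\item[(c)] Every local class can be continued within $P$ until its area is arbitrarily small.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Near a fibre of type $I_n$, formula (\ref{log}) gives
\[
K=\frac n{2\pi}|w|^2\log\frac1{|w|}+\im(\bar w\,h(w))
\]
with $h$ holomorphic. If $h(0)\neq0$, then $K$ is $C^1$ with nonzero differential at $w=0$, and $P$ is locally one side of a $C^1$ arc. If $h(0)=0$, then $P$ contains a punctured neighborhood. Either case gives (a). It follows that the sets $\{K\geq k\}\subset P$ are compact for $k>0$.

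(b) Along the flow $\dot s=\xi$ we have $\dot Z=\xi Z'$. Since $|\eta|<|\xi|$ on $P$,
\[
\dot K=2|\xi|^2\kappa\geq2K,\qquad
\re(\overline{Z_\gamma}\dot Z_\gamma)\geq|\xi|\,(|\xi|-|\eta|)\,|Z'_\gamma|^2\geq0 .
\]
So a trajectory stays in a compact subset of $P$ until it reaches $\partial D$. It does reach $\partial D$, because $K$ is bounded. By (iii) the arrival time is continuous, and the flow gives the retraction.

(c) We may assume $\partial\gamma\neq0$. By (b), $Z$ is single-valued on a finite connected cover $\tilde P$ of $P$. Choose a real class $\beta$ with $\langle\gamma,\beta\rangle=1$. By (\ref{K}), the holomorphic function $\rho=Z_\beta/Z_\gamma$ satisfies
\[
\im\rho=K/|Z_\gamma|^2,
\]
so it maps $\tilde P$ to the upper half-plane $\mathbb H$.

Suppose that $|Z_\gamma|\geq r>0$ on $\tilde P$. Then $\im\rho\leq K/r^2$. By (a), the map $\rho:\tilde P\to\mathbb H$ is proper, and $\im\rho$ is bounded with infimum zero. Let $Q\subset\mathbb H$ be a compact round disc containing the image of the circle over $\partial D$. The set $\rho(\tilde P)\setminus Q$ is nonempty. It is closed in $\mathbb H\setminus Q$ by properness, and open by the open mapping theorem. As $\mathbb H\setminus Q$ is connected, $\rho(\tilde P)$ contains it. This contradicts the bound on $\im\rho$.
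\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2) for types $II$, $III$, $IV$]
By (a) and (b), we can join $u$ to $p_0$ and $p_1$ by embedded arcs in $P$ meeting only at $u$. Let $a_1,\dots,a_m$ be the thimbles along the first arc, oriented to have equal boundaries, and let $b$ be the thimble along the second. They form a basis of $\Gamma_p$. Let $M$ be the monodromy along $\partial D$, and let $R$ be the union of the $M$-orbits of $\pm a_i$ and $\pm b$.

Take $\gamma\in G$ and continue it along any path in $P$. Its area stays below $\hbar$, by (ii) and (b), so it can only split into local disc classes. Since $K>0$, local classes of equal phase have zero pairing. Thus no wall is met, and \emph{the invariant of $\gamma$ is constant along every path in $P$.}

Suppose that this invariant is nonzero. Use (c) to make the area very small, and apply Lemma \ref{small} and Section \ref{In} to $X_t$. They show that we have arrived near $p_0$ or $p_1$, and that the class has become a multiple of a thimble there. By (a) we can return to $u$ along the chosen arc. By (b) the resulting loop acts as a power of $M$. Hence $\gamma=d\delta$ with $\delta\in R$. Conversely, any such class in $G$ can be continued in $P$ to $d$ times a thimble near $p_0$ or $p_1$, where its invariant is $(-1)^{d-1}/d^2$. By (i), this proves (\ref{formula}) on $G$ with $R$ in place of $R_p$.

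It remains to list $R$. Orient $\partial D$ so that $M$ is the monodromy around $p_0$ followed by that around $p_1$. By the Picard-Lefschetz formula its trace on $H_1(L_u)$ is $2-m\langle a_1,b\rangle^2$. This equals $2-m$, so $\langle a_1,b\rangle=\pm1$. Put $A=\sum a_i$. For the appropriate sign of $b$, the same formula gives
\[
Ma_i=a_i+b,\qquad Mb=-A-(m-1)b .
\]
The orbits are therefore
\[
\begin{array}{lll}
m=1:&a_1\mapsto a_1+b\mapsto b\mapsto-a_1,&\\
m=2:&a_i\mapsto a_i+b\mapsto-a_{3-i},&b\mapsto-(A+b)\mapsto-b,\\
m=3:&a_i\mapsto a_i+b\mapsto-(A-a_i+b)\mapsto a_i,&b\mapsto-(A+2b)\mapsto A+b\mapsto b.
\end{array}
\]
This is the list in the theorem.

Finally, $R$ does not depend on the choices. Each $\delta\in R$ has $|\langle\delta,M\delta\rangle|\leq3$. Since $M$ rotates the lattice $\varpi$, this number is a fixed positive multiple of $|\varpi_\delta|^2$. So $R\subset G$ once $u$ is close to $p$, by (\ref{cone}). Then $R=\{\gamma\in G:\GW(\gamma;u)=1\}$, which is independent of $t$ and, by part (1), locally constant in $u$. Shrinking $U$ and halving $\hbar$ finishes the proof.
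\end{proof}

\begin{rmk}
The local invariants of \cite{L3} are those computed in the range of Lemma \ref{small}. After the multiple cover formula, (\ref{formula}) says that $\Omega^{loc}$ is $1$ on $R_p$ and $0$ elsewhere. For types $II$, $III$, $IV$ the sets $R_p$ are the root systems $A_2$, $A_3$, $D_4$. The table for type $IV$ in \cite{L3} adds up classes with equal boundary. With $\gamma_1=\partial a_1$ and $\gamma_2=\partial(a_1+b)$, our list gives $3$ on $\pm\gamma_1,\pm\gamma_2,\pm(\gamma_1+\gamma_2)$ and $1$ on $\pm(\gamma_1-\gamma_2),\pm(\gamma_1+2\gamma_2),\pm(2\gamma_1+\gamma_2)$, in agreement with that table.
\end{rmk}

\subsection{The Correspondence Theorem}

Fix a generic phase $\vartheta$. By (\ref{log}) and (\ref{cone}), the nonzero $dZ_\gamma$ are uniformly bounded below in a smooth metric on $B$. So rays parametrized by area have uniformly bounded speed.

A ray can tend to $p\in\Delta$ only as its area tends to zero. For types $II$, $III$, $IV$ this is immediate from genericity. For type $I_n$ it follows in the same way, because the affine function $\im(e^{-i\vartheta}w)$ is monotone on the ray, so the winding is bounded. Thus every ray extends in $B_0$ to all areas $r>0$, and has a starting point as $r\to0$.

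Choose neighborhoods $U_p$ as in part (2). Decrease $\hbar$ so that a ray stays in $U_p$ whenever it gains less than $\hbar$ in area and starts at $p$, or at a point where a local class has area in $(0,\hbar)$. By $(*)$, a tropical disc of area less than $\hbar$ is then a single leaf edge.

A \emph{chain} is a concatenation of rays whose class jumps at each corner from $\gamma$ to $\gamma+\sum\beta_i$. We require that the $\beta_i$ have phase $\vartheta$, that some $\langle\gamma,\beta_i\rangle\neq0$, and that each $\beta_i$ of area less than $\hbar$ is a multiple of an element of some $R_p$, with the corner in $U_p$. Every path from a leaf to the root of a tropical disc is a chain.

\begin{lem}\label{finite}
Chains of area at most $\lambda$ have a bounded number of corners.
\end{lem}
\begin{proof}
At most $\lambda/\hbar$ edges or corners increase the area by $\hbar$ or more. A run of corners between two of these stays in a single $U_p$, and all its $\beta_i$ are multiples of elements of $R_p$. It suffices to bound such a run.

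For type $I_n$, the affine function $\im(e^{-i\vartheta}w)$ vanishes at every corner of the run. An edge joining two corners would therefore have zero pairing with the thimbles, which is excluded. So there is at most one corner.

For the other types, develop the run in the plane by $x=\im(e^{-i\vartheta}Z)|_{\Gamma_p}$, and let $y=\langle\gamma,\cdot\rangle$ be its direction. By (\ref{K}), at a corner $x$ is a positive multiple of each $\langle\beta_i,\cdot\rangle$. So the corners lie on finitely many half-lines from the origin, and at each of them $y$ increases by a positive multiple of $x$. Hence $x\wedge y$ is a nonzero constant, and the polar angle of $x$ is strictly monotone. Let $\ell$ be the linear function which kills the initial $y$ and equals $1$ at the first corner. By induction, $\ell(y)\geq0$ and $\ell(x)\geq1$ from then on. The run thus stays in a half-plane and meets each half-line at most once.
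\end{proof}

In particular the tropical count is a finite sum. Indeed, finitely many rays, truncated at area $\lambda$, have finitely many transverse crossings, since leaf edges do not cross near $\Delta$. At each crossing the area bound leaves finitely many choices of incoming discs. One concludes by induction on the depth of the tree, which Lemma \ref{finite} bounds.

\begin{proof}[Proof of Theorem \ref{main}(3)]
Let $\gamma$ have phase $\vartheta$ at $u$, and follow its ray from the starting point to $u$. The ray meets $W'_\gamma$ finitely often: never below area $\hbar$, and afterwards only at transverse crossings with the locally finite lines of (F2). Between these points the invariant is constant, by part (1). Write $\GW^-(\gamma;u)$ for its value just before $u$.

By Lemma \ref{small} and part (2), the initial value $\iota$ is $(-1)^{d-1}/d^2$ if the ray starts at some $p\in\Delta$ with class $d\delta$, $\delta\in R_p$, and is zero otherwise. By (F1), a small loop around any point $v$ of the ray has trivial automorphism. So (F2) and Theorem \ref{vertex} give the jump at $v$. Summing over the points $v$ before $u$, we get
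\[
\GW^-(\gamma;u)=\iota+\sum_v\sum_{k\geq2}\frac1{k!}\sum_{\beta_1+\dots+\beta_k=\gamma}N(\beta_1,\dots,\beta_k)\prod_i\GW^-(\beta_i;v),
\]
where the $\beta_i$ have phase $\vartheta$ at $v$. Deleting the root edge of a tropical disc shows that $\GW^{trop}$ satisfies the same recursion.

For a nonzero term of either recursion, any chain ending at $(v,\beta_i)$ extends to a chain ending at $(u,\gamma)$ with one more corner. By Lemma \ref{finite}, we may therefore induct on the largest number of corners of a chain ending at $(u,\gamma)$. This gives $\GW^-=\GW^{trop}$. If $u\notin W'_\gamma$, then $\GW^-(\gamma;u)=\GW(\gamma;u)$ by part (1).
\end{proof}

If $u\notin W'_\gamma$ and the phase of $\gamma$ is not generic, part (1) shows that $\GW(\gamma;u)$ equals the tropical count at every sufficiently close point of generic phase.

\end{document}
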